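\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}^3}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Index, area and boundary components]{Index, area and boundary components of free boundary minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far the Morse index of an orientable free boundary minimal surface limits its
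geometric complexity. In a strictly convex domain of $\R^3$ the index is at least the number $b$ of
boundary components. In the unit ball it is at least $b+1$ unless the surface is a flat disc.

We determine the best linear bound for the area in terms of the index in the unit ball: the area
is at most $\pi$ times the index, with equality only for flat discs.

We apply these results to the question of whether the critical catenoid is the only embedded surface
of index four. We answer it affirmatively for all antipodally symmetric surfaces, and without
symmetry for every topological type except the sphere with three holes. That case remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded strictly convex domain. A \emph{free boundary minimal
surface} in $\Omega$ is a critical point of area among surfaces with boundary on $\partial\Omega$.
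Such surfaces arise in min-max theory and, when $\Omega$ is the unit ball $\B$, in extremal
problems for Steklov eigenvalues \cite{FS}. Min-max methods control the Morse index $\ind(\Sigma)$
of the surface $\Sigma$ which they produce, so one wants to know what the index says about its
geometry. All our surfaces are compact, connected, orientable and immersed. We write $g$ for the
genus and $b$ for the number of boundary components.

Ambrozio, Carlotto and Sharp \cite{ACS} and Sargent \cite{Sa} proved that
$3\ind(\Sigma)\ge 2g+b-1$. For nonflat surfaces in $\B$, Carlotto \cite[\S1]{Ca} has recently
improved this to
\begin{equation}\label{carlotto}
3\ind(\Sigma)\ge 2g+b+3.
\end{equation}
For embedded surfaces the index also bounds the area, either through these inequalities and the
estimate of Fraser and Li \cite{FL}, or by the compactness methods of Carlotto and Franz \cite{CF}.

The basic test of such estimates is the lowest nontrivial index. In $\B$ the equatorial disc has
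index one, every other surface has index at least four, and the critical catenoid has index exactly
four \cite{De,SZ,Tr}. By analogy with Urbano's theorem on the Clifford torus \cite{Ur}, one asks
whether the critical catenoid is the only surface of index four
(\cite[Open Question 6]{Li}; see also \cite{KS}). This is known for annuli \cite{De,Tr}, while
(\ref{carlotto}) allows up to nine boundary components.

Our results are as follows. In \S\ref{curves} we attach to each closed curve $\gamma$ in
$\partial\Omega$ an integer $n(\gamma)$, its \emph{weight}, which counts the small eigenvalues of a
first order operator along $\gamma$. Let $H$ be the sum of the principal curvatures of
$\partial\Omega$.

\begin{mtheorem}[Index bounds in convex domains]\label{A}
Let $\Sigma$ be a free boundary minimal surface in $\Omega$ with boundary curves
$\gamma_1,\dots,\gamma_b$. Then
\[
\ind(\Sigma)\ \ge\ \sum_{i=1}^b n(\gamma_i)\ \ge\
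\max\Big\{b,\ \frac1{2\pi}\int_{\partial\Sigma}H\,ds-b\Big\}.
\]
\end{mtheorem}

\noindent
For a curve in the unit sphere of length $L$ and total geodesic curvature $P$, the weight is the
number of integers $j$ with $|2\pi j+P|<L$. The first inequality is an equality for both the
equatorial disc and the critical catenoid (Example \ref{sphere}).

\begin{mtheorem}[Boundary components in the ball]\label{B}
Every nonflat free boundary minimal surface in $\B$ satisfies $\ind(\Sigma)\ge b+1$.
\end{mtheorem}

\noindent
The coefficient of $b$ here is three times the one given by (\ref{carlotto}). For the area we
obtain the optimal coefficient.

\begin{mtheorem}[The sharp area bound]\label{C}
Every free boundary minimal surface in $\B$ satisfies
\[
\Area(\Sigma)\le\pi\ind(\Sigma),
\]
with equality if and only if $\Sigma$ is an equatorial disc.
\end{mtheorem}

\begin{mtheorem}[Surfaces of index four]\label{D}
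A free boundary minimal surface of index four in $\B$ has at most three boundary components.
If it is embedded, then it is either congruent to the critical catenoid or homeomorphic to a
sphere with three holes. If it is also invariant under $x\mapsto-x$, then it is congruent to the
critical catenoid.
\end{mtheorem}

\noindent
Theorem \ref{D} falls short of a full answer to the index four question: we have not been able to
exclude the sphere with three holes.

The proofs have a parallel in Haskins' work on special Lagrangian $T^2$-cones \cite{Ha}. He
obtains variations of a cone from holomorphic data on an associated compact Riemann surface, its
spectral curve. By counting them, together with the Jacobi fields due to symmetries, he bounds the
index and the area. He treats the lowest index by showing that the link is then immersed by first
eigenfunctions. We treat index four similarly. Our surfaces have no spectral curve in general, and
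our Riemann surface is $\Sigma$ with its holes filled in, carrying a rank two bundle built from the
spectra of the boundary curves. An integral identity (Proposition \ref{identity}) gives our index bounds, whereas
\cite{Ha} uses eigenvalue multiplicity bounds.

The use of Riemann--Roch to find destabilizing variations is familiar from Micallef and Moore
\cite{MM} and, for free boundary discs, from Fraser \cite{Fr}. Our boundary conditions are of the
kind introduced by Atiyah, Patodi and Singer \cite{APS}. The estimates in \cite{ACS,Sa,Ca} follow
Ros \cite{Ro} in averaging over the three components of a harmonic vector field, which is the
source of their factor $3$. Each of our holomorphic sections gives one negative direction, with no
averaging.

In \S\ref{basics} we collect standard facts about the index. In \S\ref{curves} we define and
estimate the weight of a curve. Theorem \ref{A} is proved in \S\ref{holo}, Theorems \ref{B} and
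\ref{C} in \S\ref{ball}, and Theorem \ref{D} in \S\ref{four}.

\section{Free boundary minimal surfaces in convex domains}\label{basics}

\subsection{The index form}
Let $N$ be the outward unit normal of $\partial\Omega$ and $S=dN$ its shape operator, so that
$H=\operatorname{tr}S$. Strict convexity means that $S$ is positive definite. We extend the
Euclidean product $\la\,,\ra$ complex bilinearly to $\C^3$.

A free boundary minimal surface is a smooth minimal immersion $x:\Sigma\to\overline\Omega$ with
$x^{-1}(\partial\Omega)=\partial\Sigma$ and with outward conormal $N$. Let $\nu$ be its unit normal
and $A$ its second fundamental form. Orient $\partial\Sigma$ so that $\Sigma$ lies on its left. Let
$s$ be arclength, denote $d/ds$ by a prime, and put
\[
T=x',\qquad k=A(T,T)=\la T',\nu\ra .
\]
Then $(T,\nu)$ is an orthonormal frame of $T\partial\Omega$ along $\partial\Sigma$, and $k$ is the
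geodesic curvature of $\partial\Sigma$ in $\partial\Omega$.

The second variation of area is
\[
Q(\psi)=\int_\Sigma\big(|\nabla\psi|^2-|A|^2|\psi|^2\big)
-\int_{\partial\Sigma}\la S\nu,\nu\ra|\psi|^2\,ds .
\]
We regard $Q$ as a Hermitian form on $H^1(\Sigma,\C)$. Then $\ind(\Sigma)$ is the largest complex
dimension of a subspace on which $Q$ is negative definite. Let $\ker Q$ be the space of functions
which are $Q$-orthogonal to all of $H^1$.

\begin{lemma}\label{count}
If $Q\le0$ on a subspace $U$ and $U\cap\ker Q=0$, then $\ind(\Sigma)\ge\dim U$.
\end{lemma}

\begin{proof}
If $u\in U$ is orthogonal to all eigenfunctions of $Q$ with negative eigenvalue, then $Q(u)\le0$
forces $u\in\ker Q$. So $U$ projects injectively to the span of those eigenfunctions.
\end{proof}

\subsection{Symmetries and Jacobi fields in the ball}\label{jacobi}
Let $\Omega=\B$, so that $N=x$ and $S$ is the identity. Along $\partial\Sigma$ we have
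\begin{equation}\label{frenet}
T'=k\nu-x,\qquad \nu'=-kT,\qquad \partial_N\nu=kx .
\end{equation}
The divergence theorem gives $|\partial\Sigma|=2\Area(\Sigma)$. If $\Sigma$ is flat then it covers,
and hence is, an equatorial disc. If not, then $k$ does not vanish identically on any boundary
component, since otherwise the Hopf differential would vanish along that component and therefore
everywhere.

Suppose that $\Sigma$ is not flat. Dilations and translations give the solutions
$\zeta=\la x,\nu\ra$ and $\nu_c=\la\nu,c\ra$, $c\in\R^3$, of the Jacobi equation
$\Delta u+|A|^2u=0$, where $\Delta=\operatorname{div}\nabla$. On $\partial\Sigma$ we have $\zeta=0$
and $\partial_N\zeta=k$. Hence
\begin{equation}\label{zeta}
Q(\psi,\zeta)=\int_{\partial\Sigma}k\psi\,ds,\qquad Q(\zeta)=0,\qquad \zeta\notin\ker Q .
\end{equation}
For translations we have the formula of Fraser and Schoen \cite{FS},
\begin{equation}\label{transl}
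Q(\nu_c)=-2\int_\Sigma\nu_c^2 .
\end{equation}
Indeed, write $x_c=\la x,c\ra$ and integrate by parts using (\ref{frenet}) to get
\[
Q(\nu_c)=\int_{\partial\Sigma}(kx_c\nu_c-\nu_c^2)=\int_{\partial\Sigma}(2x_c^2-|c|^2)
=2\int_\Sigma(|\nabla x_c|^2-|c|^2).
\]
The Gauss map is open in the interior, so (\ref{transl}) is negative for every $c\neq0$.

\section{The spectral geometry of a boundary curve}\label{curves}

\subsection{The boundary operator}
Let $\gamma$ be a closed immersed curve of length $L$ in $\partial\Omega$, with frame $(T,\nu)$ and
geodesic curvature $k$. The Levi-Civita connection of $\partial\Omega$ is given along $\gamma$ by
$\nabla_sT=k\nu$ and $\nabla_s\nu=-kT$. On sections of $T\partial\Omega\otimes\C$ over $\gamma$
consider the self-adjoint operators
\[
\T_t=-i\nabla_s-tS\quad(t\in\R),\qquad \T=\T_1,
\]
and the Hermitian form
\begin{equation}\label{Bform}
B_\gamma(V)=\int_\gamma\la\T V,\bar V\ra\,ds
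=\int_\gamma\big(\Imag\la\nabla_sV,\bar V\ra-\la SV,\bar V\ra\big)\,ds .
\end{equation}

The equation $\nabla_sU=iSU$ has unitary monodromy. It therefore has pointwise orthonormal
solutions $U_1,U_2$ with $U_j(s+L)=e^{i\vartheta_j}U_j(s)$, where we choose
$\vartheta_j\in(0,2\pi]$. Put
\[
V_j=e^{-i\vartheta_js/L}U_j,\qquad z=e^{-2\pi is/L}.
\]
The periodic sections $z^rV_j$, with $r\in\Z$ and $j=1,2$, form an orthogonal basis of $L^2$, and
\begin{equation}\label{spec}
\T(z^rV_j)=-\frac{\vartheta_j+2\pi r}{L}\,z^rV_j .
\end{equation}
\emph{This eigenvalue is negative exactly when $r\ge0$.}

The determinant of $(V_1,V_2)$ relative to $(T,\nu)$ has logarithmic derivative
$i\big(H-(\vartheta_1+\vartheta_2)/L\big)$. So its winding number is
\begin{equation}\label{winding}
m(\gamma)=\frac1{2\pi}\Big(\int_\gamma H\,ds-\vartheta_1-\vartheta_2\Big).
\end{equation}
We define the \emph{weight} of $\gamma$ to be $n(\gamma)=m(\gamma)+1$.

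\subsection{Lower bounds for the weight}

\begin{lemma}\label{flow}
Let $d_t=\dim\ker\T_t$. Then $n(\gamma)=\frac12\sum_{|t|<1}d_t$.
\end{lemma}

\begin{proof}
Repeat the construction with $tS$ in place of $S$, for $0\le t\le1$. This gives angles
$\vartheta_j(t)\in(0,2\pi]$ and an integer
$m(t)=\frac1{2\pi}\big(t\int_\gamma H-\vartheta_1(t)-\vartheta_2(t)\big)$.
The numbers $-\vartheta_j(t)/L$ are the eigenvalues of $\T_t$ in $[-2\pi/L,0)$, and the spectrum is
invariant under translation by $2\pi/L$.

Since $S>0$, the eigenvalues are continuous and strictly decreasing in $t$. So
$\vartheta_1+\vartheta_2$ is continuous, except that immediately after a value $t$ with $d_t\ne0$
exactly $d_t$ of the angles drop from $2\pi$ to $0$. As $m(t)$ is an integer, it follows that
$m(1)=m(0)+\sum_{0\le t<1}d_t$.

At $t=0$ the monodromy is a rotation of a real plane. Either $d_0=0$ and
$\vartheta_1+\vartheta_2=2\pi$, or $d_0=2$ and $\vartheta_1+\vartheta_2=4\pi$. In both cases
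$m(0)=-1-\frac12d_0$. Finally, complex conjugation shows that $d_{-t}=d_t$.
\end{proof}

\begin{prop}\label{weight}
We have $n(\gamma)\ge1$ and $n(\gamma)\ge\frac1{2\pi}\int_\gamma H\,ds-1$.
\end{prop}

\begin{proof}
The second inequality follows from (\ref{winding}) and $\vartheta_j\le2\pi$.

The operator $-iS^{-1}\nabla_s$ is self-adjoint for the norm given by $\int\la SV,\bar V\ra$, and
its eigenvalues are the $t$ with $d_t\neq0$. If $n(\gamma)\le0$, then by Lemma \ref{flow} none of
them lies in $(-1,1)$. Every real section $Y$ then satisfies
\[
\int_\gamma\la S^{-1}\nabla_sY,\nabla_sY\ra\,ds\ge\int_\gamma\la SY,Y\ra\,ds .
\]
Take $Y=c-\la c,N\ra N$, for which $\nabla_sY=-\la c,N\ra ST$, and sum over an orthonormal basis
of vectors $c$. We obtain $\int_\gamma\la ST,T\ra\ge\int_\gamma H$, which contradicts
$\la S\nu,\nu\ra>0$.
\end{proof}

\begin{example}[Curves in the unit sphere]\label{sphere}
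Let $\Omega=\B$ and $P=\int_\gamma k\,ds$. For $j\in\Z$ put
\[
\mu_j=\frac{2\pi j+P}{L},\qquad
E_j=\frac1{\sqrt{2L}}\exp\Big(i\int_0^s(\mu_j-k)\Big)(T-i\nu).
\]
Then $-i\nabla_sE_j=\mu_jE_j$. The sections $E_j$ and $\bar E_j$ form an orthonormal basis of
eigensections of $\T$, with eigenvalues $\mu_j-1$ and $-\mu_j-1$ respectively. By Lemma \ref{flow},
\[
n(\gamma)=\#\{j\in\Z:\ |\mu_j|<1\}.
\]
A circle of spherical radius $\rho\le\pi/2$ has $L=2\pi\sin\rho$ and $|P|=2\pi\cos\rho$. Its weight
is $2$ if $\pi/4<\rho<\pi/2$ and is $1$ otherwise. The two boundary circles of the critical catenoid
have $\sin\rho\approx0.83$. So the sum of the weights is $1$ for the disc and $4$ for the critical
catenoid, and in each case it equals the index.
\end{example}

\section{Holomorphic variations and lower bounds for the index}\label{holo}

\subsection{An integral identity}
Let $w=u+iv$ be a conformal coordinate on $\Sigma$. Write the metric as $\lambda|dw|^2$ and put
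$h=\la x_{ww},\nu\ra$. The Codazzi and Gauss equations give
\begin{equation}\label{gauss}
h_{\bar w}=0,\qquad(\log\lambda)_{w\bar w}=\frac{2|h|^2}{\lambda},\qquad
|A|^2=\frac{8|h|^2}{\lambda^2}.
\end{equation}
Let $K$ be the canonical bundle of $\Sigma$ and let $\mathcal E=\C\oplus K$. A section of
$\mathcal E$ consists of a function $\psi$ and a form $\alpha=a\,dw$. We call it a
\emph{holomorphic pair} if
\begin{equation}\label{system}
\psi_{\bar w}+\frac{2\bar h}{\lambda}\,a=0,\qquad a_{\bar w}=0 .
\end{equation}
The left hand sides define a complex linear Cauchy--Riemann operator $\mathcal D$ on $\mathcal E$,
independent of the coordinate. The model examples are the pairs $(\nu_c,\partial x_c)$ coming from
translations.

Along $\partial\Sigma$ we identify $\mathcal E$ with $T\partial\Omega\otimes\C$ by
\begin{equation}\label{bv}
(\psi,\alpha)\longmapsto V=\psi\,\nu+2\alpha(T)\,T ,
\end{equation}
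and we call $V$ the \emph{boundary value} of the pair.

\begin{prop}\label{identity}
Let $(\psi,\alpha)$ be a holomorphic pair, smooth up to the boundary, with boundary value $V$. Put
$q=a_w-(\log\lambda)_w\,a-h\psi$. Then
\[
Q(\psi)=-8\int_\Sigma\frac{|q|^2}{\lambda}\,du\,dv+\sum_{i=1}^bB_{\gamma_i}(V).
\]
\end{prop}

\begin{proof}
The expression $q\,dw^2$ is a globally defined quadratic differential, and $q_{\bar w}=0$ by
(\ref{gauss}) and (\ref{system}). Put $\theta=\bar a(q-h\psi)/\lambda$, so that $\theta\,dw$ is a
globally defined $1$-form. We have
\[
\Big(\frac{\bar a}{\lambda}\Big)_{\bar w}=\frac{\overline{q+h\psi}}{\lambda},\qquad
\frac{\bar ah}{\lambda}=-\frac12\,\overline{\psi_{\bar w}} ,
\]
and therefore
\[
\Real\theta_{\bar w}=\frac{|q|^2-|h|^2|\psi|^2}{\lambda}+\frac12|\psi_{\bar w}|^2 .
\]
Multiply by $8$ and apply Stokes' theorem, using $d(\theta\,dw)=2i\theta_{\bar w}\,du\wedge dv$.
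This gives
\[
\int_\Sigma\big(4|\psi_{\bar w}|^2-\lambda|A|^2|\psi|^2\big)\,du\,dv
=-8\int_\Sigma\frac{|q|^2}{\lambda}\,du\,dv+4\Imag\int_{\partial\Sigma}\theta\,dw .
\]
Stokes' theorem also gives
$\int_\Sigma|\nabla\psi|^2=4\int_\Sigma|\psi_{\bar w}|^2\,du\,dv
+\int_{\partial\Sigma}\Imag(\bar\psi\psi')\,ds$. Hence
\begin{multline}\label{half}
Q(\psi)+8\int_\Sigma\frac{|q|^2}{\lambda}\,du\,dv\\
=\int_{\partial\Sigma}\big(\Imag(\bar\psi\psi')-\la S\nu,\nu\ra|\psi|^2\big)\,ds
+4\Imag\int_{\partial\Sigma}\theta\,dw .
\end{multline}

To evaluate the last term, choose $w$ so that $\Sigma$ is locally $\{v\ge0\}$. On the boundary
$x_u=\sqrt\lambda\,T$ and $x_v=-\sqrt\lambda\,N$. Put
\[
F=2\alpha(T)=2a/\sqrt\lambda,\qquad\kappa=\la ST,T\ra,\qquad\sigma=\la ST,\nu\ra .
\]
The geodesic curvature of $\partial\Sigma$ in $\Sigma$ is $-\la T',N\ra=\kappa$, so
$(\log\lambda)_v=-2\kappa\sqrt\lambda$. Also $A(T,N)=\la N',\nu\ra=\sigma$. Since $a_w=a_u$, we find
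\[
a_w-(\log\lambda)_w\,a=\frac\lambda2(F'-i\kappa F),\qquad h=\frac\lambda2(k+i\sigma).
\]
It follows that $4\theta\,dw=\bar F\big(F'-i\kappa F-2(k+i\sigma)\psi\big)\,ds$. The right hand
side of (\ref{half}) is thus the integral of
\[
\Big[\Imag(\bar\psi\psi'+\bar FF')-2k\Imag(\bar F\psi)\Big]
-\Big[\la S\nu,\nu\ra|\psi|^2+2\sigma\Real(\bar F\psi)+\kappa|F|^2\Big].
\]
Now $V=\psi\nu+FT$ and $\nabla_sV=(\psi'+kF)\nu+(F'-k\psi)T$. So the two brackets are
$\Imag\la\nabla_sV,\bar V\ra$ and $\la SV,\bar V\ra$, as in (\ref{Bform}).
\end{proof}

\subsection{Filling in the boundary curves}
For an integer $p\ge0$ let $\mathcal H_p(\gamma)$ be the space of smooth sections in the closed span
of the $z^rV_j$ with $r\ge-p$. By (\ref{spec}), $B_\gamma$ is negative definite on
$\mathcal H_0(\gamma)$. This subspace has codimension $2p$ in $\mathcal H_p(\gamma)$.

\begin{prop}\label{RR}
For each $p\ge0$ there is a complex vector space $\mathcal S_p$ of smooth holomorphic pairs with
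\[
\dim\mathcal S_p\ge\sum_{i=1}^bn(\gamma_i)+2pb,
\]
whose boundary values on each $\gamma_i$ lie in $\mathcal H_p(\gamma_i)$. An element of
$\mathcal S_p$ with zero boundary value is zero.
\end{prop}

\begin{proof}
Given a Cauchy--Riemann operator over $\Sigma$, any smooth section over $\partial\Sigma$ has an
extension whose image under the operator vanishes to infinite order along $\partial\Sigma$. Indeed,
the equation determines all normal derivatives recursively, and Borel's lemma realizes them.

Extend the function $z$ on each $\gamma_i$ in this way. It identifies a collar of $\gamma_i$ with a
collar of the unit circle in $\{|z|\ge1\}$, and the two complex structures agree to infinite order
along the circle. Attaching the discs $\{|z|\le1\}$ gives a closed Riemann surface $\hat\Sigma$ of
genus $g$. Let $Z$ be the divisor formed by the $b$ centres of the discs.

Next use (\ref{bv}) to regard $V_1,V_2$ as a frame of $\mathcal E$ over $\gamma_i$, and extend it
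to the collar in the same way, using $\mathcal D$. Continue $\mathcal E$ over each disc as the
trivial bundle with this frame, and continue $\mathcal D$ as the standard operator $\bar\partial$.
The coefficients of the resulting operator are smooth. So it defines a holomorphic bundle
$\hat{\mathcal E}$ of rank two on $\hat\Sigma$.

We compute its degree. The form $dz/z$ takes a nonzero constant value on $T$. So gluing with the
frame $(T,\nu)$ would give the smooth bundle $K_{\hat\Sigma}(Z)\oplus\C$, of degree $2g-2+b$. The
determinant of $(V_1,V_2)$ relative to that frame is homotopic to $z^{-m(\gamma_i)}$, and this raises
the degree by $m(\gamma_i)$. Hence
\[
\deg\hat{\mathcal E}=2g-2+\sum_{i=1}^bn(\gamma_i).
\]
Let $\mathcal S_p=H^0(\hat\Sigma,\hat{\mathcal E}(pZ))$. By Riemann--Roch its dimension is at least
$\deg\hat{\mathcal E}+2pb+2(1-g)$, as required. Its elements restrict to holomorphic pairs on
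$\Sigma$, and their Laurent expansions in the discs show that their boundary values lie in
$\mathcal H_p(\gamma_i)$. A holomorphic section which vanishes along a circle is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $(\psi,\alpha)$ be a nonzero element of $\mathcal S_0$. Its boundary value $V$ is nonzero, so
Proposition \ref{identity} gives $Q(\psi)\le\sum_iB_{\gamma_i}(V)<0$. Thus the map
$(\psi,\alpha)\mapsto\psi$ is injective on $\mathcal S_0$, and $Q$ is negative definite on its
image. The first inequality now follows from Proposition \ref{RR}, and the second from
Proposition \ref{weight}.
\end{proof}

\section{Refined lower bounds in the ball}\label{ball}

From now on $\Omega=\B$. To gain one more negative direction we would like to adjoin the dilation
field $\zeta$ to our variations. By (\ref{zeta}) and (\ref{bv}), a function $\psi$ is
$Q$-orthogonal to $\zeta$ provided that on each boundary curve the linear functional
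\[
\ell(V)=\int_\gamma k\la V,\nu\ra\,ds
\]
vanishes on its boundary value. For a curve of weight one, the next lemma allows us to move
$\mathcal H_0(\gamma)$ into the kernel of $\ell$ while keeping $B_\gamma$ negative.

\begin{lemma}\label{tilt}
Let $\gamma$ be a closed curve in the unit sphere with $n(\gamma)=1$ and $k\not\equiv0$. There is a
finite sum $e$ of eigensections of $\T$ with nonnegative eigenvalues such that $\ell(e)=1$ and
$B_\gamma$ is negative definite on
\[
\mathcal H'(\gamma)=\{V-\ell(V)e:\ V\in\mathcal H_0(\gamma)\}\subset\ker\ell .
\]
\end{lemma}

\begin{proof}
We use the orthonormal basis $\{E_j,\bar E_j\}$ of Example \ref{sphere}. For an element $G$ of this
basis let $\varepsilon_G$ be its eigenvalue under $\T$, and put
\[
M_-=\sum_{\varepsilon_G<0}\frac{|\ell(G)|^2}{|\varepsilon_G|},\qquad
M_+=\sum_{\varepsilon_G>0}\frac{|\ell(G)|^2}{\varepsilon_G}.
\]
Both sums are finite. For $V\in\mathcal H_0(\gamma)$ the Cauchy--Schwarz inequality gives
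$|\ell(V)|^2\le M_-|B_\gamma(V)|$. Any $e$ of the stated form is $B_\gamma$-orthogonal to $V$, so
\[
B_\gamma\big(V-\ell(V)e\big)\le-\big(1-M_-B_\gamma(e)\big)\,|B_\gamma(V)| .
\]
It therefore suffices to find $e$ with $\ell(e)=1$ and $M_-B_\gamma(e)<1$.

If $\ell$ is nonzero on $\ker\T$, we take $e\in\ker\T$. So assume that $\ell$ vanishes on $\ker\T$.
We claim that $M_+>M_-$. Granting this, choose finitely many terms of $M_+$ whose sum $M$ exceeds
$M_-$, and put $e=M^{-1}\sum\overline{\ell(G)}\,G/\varepsilon_G$, summed over those terms. Then
$\ell(e)=1$ and $B_\gamma(e)=1/M$, as required.

It remains to prove the claim. Let $\ell_j=\ell(E_j)$, so that $\ell(\bar E_j)=\bar\ell_j$. By our
assumption $\ell_j=0$ whenever $|\mu_j|=1$. Let $j_0$ be the unique integer with $|\mu_{j_0}|<1$.
Combining the terms for $E_j$ and $\bar E_j$ gives
\begin{equation}\label{diff}
\frac12(M_+-M_-)=R-\frac{|\ell_{j_0}|^2}{1-\mu_{j_0}^2},\qquad
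\text{where}\quad R=\sum_{|\mu_j|>1}\frac{|\ell_j|^2}{\mu_j^2-1}.
\end{equation}

There is a unit vector $c\in\R^3$ such that
\begin{equation}\label{choice}
\int_\gamma x_c\,ds=0,\qquad\int_\gamma(2x_c^2-1)\,ds<0 .
\end{equation}
To see this, let $f=\int_\gamma x\,ds$. If $f=0$, the second integral summed over an orthonormal
basis of $\R^3$ is $-L$. If $f\ne0$, its sum over an orthonormal basis of $f^\perp$ is
$-2|f|^{-2}\int_\gamma\la x,f\ra^2\,ds<0$.

Put $Y=c-x_cx$ and expand it as $Y=\sum(y_jE_j+\bar y_j\bar E_j)$. Since $|Y|^2=1-x_c^2$ and
$\nabla_sY=-x_cT$, the inequality in (\ref{choice}) says that $\sum(\mu_j^2-1)|y_j|^2<0$. That is,
\begin{equation}\label{neg}
\sum_{|\mu_j|>1}(\mu_j^2-1)|y_j|^2<(1-\mu_{j_0}^2)|y_{j_0}|^2 ,
\end{equation}
and in particular $y_{j_0}\neq0$. The component of $Y$ along $T-i\nu$ is
\[
\sum_j y_jE_j=\tfrac12\la c,T+i\nu\ra(T-i\nu).
\]
By (\ref{frenet}) and (\ref{choice}) we have $\int_\gamma k\la T,c\ra=0$ and
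$\int_\gamma k\nu_c=\int_\gamma x_c=0$. Hence $\sum y_j\ell_j=0$, and Cauchy--Schwarz gives
\[
|y_{j_0}\ell_{j_0}|^2\le R\sum_{|\mu_j|>1}(\mu_j^2-1)|y_j|^2 .
\]
If $R=0$, then every $\ell_j$ vanishes, contrary to $k\not\equiv0$. So $R>0$, and (\ref{neg}) gives
$|\ell_{j_0}|^2<(1-\mu_{j_0}^2)R$. The claim follows from (\ref{diff}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Every boundary curve has weight at least one. If one of them has weight at least two, the result
follows from Theorem \ref{A}. Otherwise Lemma \ref{tilt} applies to each $\gamma_i$, since
$k\not\equiv0$ there by \S\ref{jacobi}.

For large $p$, each $\mathcal H'(\gamma_i)$ is a subspace of codimension $2p$ in
$\mathcal H_p(\gamma_i)$. By Proposition \ref{RR}, the pairs in $\mathcal S_p$ whose boundary
values lie in these subspaces form a space of dimension at least $b$. By Proposition
\ref{identity}, every nonzero pair in it has $Q(\psi)<0$. So the functions $\psi$ form a space $U$
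of dimension at least $b$ on which $Q$ is negative definite.

By (\ref{zeta}) we have $Q(\psi+\tau\zeta)=Q(\psi)$ for $\psi\in U$ and $\tau\in\C$. Thus $Q\le0$
on $U\oplus\C\zeta$, with equality only on multiples of $\zeta$. As $\zeta\notin\ker Q$, Lemma
\ref{count} gives $\ind(\Sigma)\ge b+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
An equatorial disc has area $\pi$ and index one. Let $\Sigma$ be nonflat. Since $H=2$ and
$|\partial\Sigma|=2\Area(\Sigma)$, Theorem \ref{A} gives $\ind(\Sigma)\ge\frac2\pi\Area(\Sigma)-b$.
Adding the inequality of Theorem \ref{B}, we obtain
\[
\Area(\Sigma)\le\pi\big(\ind(\Sigma)-\tfrac12\big).\qedhere
\]
\end{proof}

\section{Surfaces of index four and immersions by first eigenfunctions}\label{four}

The coordinate functions of a free boundary minimal surface in $\B$ are harmonic and satisfy
$\partial_Nx_c=x_c$. That is, they are Steklov eigenfunctions with eigenvalue $1$. We need two
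rigidity results.

\begin{theorem}\label{known}
Let $\Sigma$ be a free boundary minimal surface in $\B$.
\begin{enumerate}
\item[(i)] \textup{(Nitsche \cite{Ni})} If $\Sigma$ is a disc, then it is flat.
\item[(ii)] \textup{(Fraser--Schoen \cite{FS})} If $\Sigma$ is an annulus whose first nonzero
Steklov eigenvalue is $1$, then it is congruent to the critical catenoid.
\end{enumerate}
\end{theorem}

The steps below concerning the sign of $\zeta$ and the Steklov spectrum go back to Tran \cite{Tr}
and Devyver \cite{De}. We include them to keep the argument complete.

\begin{proof}[Proof of Theorem \ref{D}]
A surface of index four is not flat, so $b\le3$ by Theorem \ref{B}.

Suppose that $\zeta$ changes sign. Its positive and negative parts $\zeta^\pm$ vanish on
$\partial\Sigma$, so they are $Q$-orthogonal to $\zeta$ and to every $\nu_c$. They are also
$Q$-orthogonal to each other, and hence $Q$ vanishes on their span. By unique continuation, a
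combination of $\zeta^+$ and $\zeta^-$ lying in $\ker Q$ is a multiple of $\zeta$, and so is zero by
(\ref{zeta}). In view of (\ref{transl}), Lemma \ref{count} applies to the five-dimensional span of
$\zeta^\pm$ and the $\nu_c$. This contradicts $\ind(\Sigma)=4$.

We may therefore choose $\nu$ so that $\zeta\ge0$. Then $\zeta$ is superharmonic, so it is positive
in the interior, and the Hopf lemma gives $k=\partial_N\zeta<0$ on $\partial\Sigma$.

Now let $\Sigma$ be embedded. It divides the ball into two regions, and $\nu$ points everywhere
into the same one. Since $\zeta>0$, the surface misses the origin, and a ray from the origin can
cross its interior only transversally and only into that region. Each ray thus meets the interior
at most once. So radial projection embeds the interior of $\Sigma$ in the sphere, and $g=0$.

Theorem \ref{known}(i) excludes $b=1$. Suppose that $b=2$. If $\phi$ were a Steklov eigenfunction
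with eigenvalue in $(0,1)$, then every nonzero $u$ in the five-dimensional span of $1$, $\phi$ and
the coordinate functions would satisfy
\[
Q(u)\le-\int_\Sigma|A|^2|u|^2<0 .
\]
So there is no such $\phi$, and $\Sigma$ is the critical catenoid by Theorem \ref{known}(ii). The
only other possibility is $g=0$ and $b=3$.

Finally, suppose that $b=3$ and $\Sigma=-\Sigma$. The antipodal map then preserves some boundary
curve $\gamma$. Having no fixed point on the sphere, it exchanges the two discs bounded by
$\gamma$. Each of them has area $2\pi$, so $\int_\gamma k\,ds=0$ by Gauss--Bonnet. This contradicts
$k<0$.
\end{proof}

\section{Concluding Remarks}

To finish the index four problem for embedded surfaces one needs a fifth negative direction on a
sphere with three holes. Theorem \ref{A} supplies it when the three weights add up to at least five.
We see no reason for this to hold in general, since every circle of spherical radius at most
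$\pi/4$ has weight one. Our proofs discard the term $-8\int|q|^2/\lambda$ in Proposition
\ref{identity}, and it is natural to look there for the missing direction. In particular, we do not
know whether $\ind(\Sigma)\ge b+2$ for all nonflat surfaces in $\B$. That inequality would be sharp
for the critical catenoid and would complete Theorem \ref{D}.

The genus cancels in the count of Proposition \ref{RR}. This is why Theorem \ref{C} needs no
topological hypothesis. It also means that our bounds do not supersede (\ref{carlotto}) when $g$ is
large compared with $b$ and the area.

\end{document}
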